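# The Tracy–Widom Law for Lipschitz Perturbations of the Spherical Sherrington–Kirkpatrick Ground State

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the maximum over the unit sphere of $\langle x,Wx\rangle+F(x)$, where $W$ is an $N\times N$ GOE matrix and $F$ is an arbitrary $L$-Lipschitz function. We show that it differs from the largest eigenvalue of $W$ by a constant, up to fluctuations of order $L/\sqrt N$. Its limit law is therefore Tracy–Widom whenever $L=o(N^{-1/6})$, and this exponent is optimal. The same limit holds for the maximum of $\langle x,Wx\rangle$ over any subset of the sphere of measure $e^{-o(N^{2/3})}$, and for mixed spherical spin glasses close to the $2$-spin model. For smooth $F$ we identify the constant. For the $\ell_p$-Gaussian-Grothendieck problem we obtain the Tracy–Widom law near $p=2$, with an explicit centering, and we resolve the jump of its limiting value at $p=2$.

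## 1. Introduction

The largest eigenvalue of a random matrix is one of the few random optimization problems whose limit law is known. For a matrix $W$ from the Gaussian orthogonal ensemble (GOE), Tracy and Widom [TW] showed that $\lambda_1=\max_{|x|=1}\langle x,Wx\rangle$ satisfies
$$N^{2/3}(\lambda_1-2)\Rightarrow \mathrm{TW}_1. \tag{1.1}$$
This maximum is the ground state energy of the spherical Sherrington–Kirkpatrick model. The same law governs the free energy of that model at low temperature [BL], also when the spherical constraint is softened [LL]. Its scale is much smaller than the bound $N^{-1/2}$ given by Gaussian concentration; see [Ch].

We ask whether (1.1) survives when the problem is no longer an eigenvalue problem. Consider
$$M_F=\max_{|x|=1}\{\langle x,Wx\rangle+F(x)\}. \tag{1.2}$$
Two classes of $F$ are well understood. If $F$ is quadratic, $M_F$ is the top eigenvalue of a deformed Wigner matrix, for which Lee and Schnelli [LS] proved edge universality. If $F$ depends on one coordinate, $M_F$ can be expressed through one resolvent entry. This covers rank-one spikes [BV], nonlinear spikes [BF] and external fields. For a field, Fyodorov and Le Doussal [FL] predicted a crossover at strength $N^{-1/6}$, which Kivimae [Ki] proved; see also [BCLW, LaS].

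For general $F$ there is no resolvent formula, and the objective may have many local maxima. To our knowledge, (1.1) was available for general $L$-Lipschitz $F$ only in the trivial range $L=o(N^{-2/3})$. Nonlinear terms can change the limit law: in the pure $p$-spin model with $p\ge3$ it is Gumbel [SZ].

We prove the Tracy–Widom law for every $F$ with $L=o(N^{-1/6})$, assuming no symmetry, convexity or smoothness. Thus no perturbation destroys (1.1) at a smaller scale than an external field does. The theorem also applies to hard constraints and to the $\ell_p$-Gaussian-Grothendieck problem, whose first-order asymptotics were found by Chen and Sen [CS].

The obstacle is the dependence of $M_F$ on the eigenvalues of $W$. Given the eigenvalues, concentration on the orthogonal group controls the eigenvectors. What must be shown is that the conditional mean of $M_F-\lambda_1$ hardly feels the gaps $\lambda_1-\lambda_j$. We compare spectra by realizing them as Schur complements of one invariant matrix along independent Gaussian subspaces. Closing the top $k$ gaps then becomes a supremum over a $k$-dimensional sphere, which we bound by an increment argument of Schechtman [Sc]. An average over $k$ handles general changes of the spectrum.

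To locate the edge, we switch $F$ on continuously and subtract a deterministic edge that moves with it. The technique of following a moving edge along an interpolation, with cancellations enforced by the edge equation, appears in [LS]. We control the derivative by the Kac–Rice formula. As in [Fy, ABC], the determinant in that formula is related to an eigenvalue density in one more dimension, here that of a deformed GOE matrix.

Section 2 states the results and Section 3 lists the tools. Section 4 derives the general theorems from two comparison estimates, which are proved in Sections 5 and 6. Section 7 treats the $\ell_p$ problem. The Appendix contains a rigidity estimate.

## 2. Definitions and Main Results

### 2.1. The model

Let $S\subset\mathbb R^N$ be the unit sphere, with the Euclidean distance and the uniform probability measure $\sigma$.

**Definition 2.1.** The GOE matrix $W$ is real symmetric, with independent centered Gaussian entries $W_{ij}$, $i\le j$, of variance $(1+\delta_{ij})/N$. Its eigenvalues are $\lambda_1\ge\dots\ge\lambda_N$. For continuous $F:S\to\mathbb R$ and nonempty closed $T\subset S$, we define $M_F$ by (1.2) and set
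$$D_F=M_F-\lambda_1,\qquad M(T)=\max_{x\in T}\langle x,Wx\rangle,\qquad G_p=\max_{\|x\|_p=1}\langle x,Wx\rangle .$$
All of $F$, $T$ and $p$ may depend on $N$.

### 2.2. Main results

**Theorem 2.2.** *There are universal constants $C,c,N_0>0$ such that, for $N\ge N_0$, every $L$-Lipschitz $F:S\to\mathbb R$ and every $t>0$,*
$$\mathbb P\Big(|D_F-\mathbb ED_F|>t\frac{L}{\sqrt N}\Big)\le Ce^{-ct^{6/5}}. \tag{2.1}$$
*In particular, $\operatorname{Var}M_F\le C(N^{-4/3}+L^2/N)$. If $L=o(N^{-1/6})$, then*
$$N^{2/3}\big(M_F-2-\mathbb ED_F\big)\Rightarrow\mathrm{TW}_1 .$$

**Corollary 2.3.** *In each of the following cases there are deterministic $E_N$ such that $N^{2/3}(M-E_N)\Rightarrow \mathrm{TW}_1$.*

*(i) $M=M(T)$, where $\varrho(T):=\int\operatorname{dist}(y,T)\,d\sigma(y)=o(N^{-1/6})$. This holds whenever $\sigma(T)\ge e^{-o(N^{2/3})}$.*

*(ii) $M=M_{\varepsilon H}$, where $\varepsilon=o(N^{-1/6})$ and $H$ is a centered Gaussian field, independent of $W$, with covariance $\xi(\langle x,x'\rangle)/N$ for a fixed polynomial $\xi$ with nonnegative coefficients.*

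The exponents in Theorem 2.2 and Corollary 2.3(i) cannot be improved. The next example is a constrained version of the known transition in an external field.

**Proposition 2.4.** *Let $N^{-1/6}\ll r\ll1$ and $T=\{x\in S:x_1\ge r\}$, so that $\varrho(T)\le Cr$ and $\sigma(T)\ge e^{-CNr^2}$. Then $N^{2/3}(M(T)-E_N)$ is not tight for any deterministic $E_N$. Moreover, $M(T)=M_F$ with probability tending to one, for some $Cr$-Lipschitz $F$.*

The shift $\mathbb ED_F$ can be much larger than $N^{-2/3}$. For smooth $F$ it is given by a quantity that involves no matrix,
$$e(F)=\int_S\max_{x\in S}\{F(x)-|x-y|^2\}\,d\sigma(y).$$
Below, $\nabla$ and $\nabla^2$ denote the gradient and the Hessian on the sphere.

**Theorem 2.5.** *Let $F$ be smooth, with $|\nabla F|\le L$ and $\|\nabla^2F\|\le L$ everywhere, where $L\le N^{-1/6}$. Then, for $N\ge N_0$,*
$$\mathbb E\,|M_F-\lambda_1-e(F)|\le CL/\sqrt N .$$

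Let $\mu(r)=2^{r/2}\pi^{-1/2}\Gamma(\frac{r+1}2)$ be the $r$-th absolute moment of a standard Gaussian. Put
$$E_p=\frac{2\,\mu(1+\alpha)\,\mu(2\alpha)^{1/2}}{\mu(p\alpha)^{2/p}},\qquad \alpha=5-2p .$$

**Theorem 2.6.** *(i) If $|p-2|\log N=o(N^{-1/6})$, then*
$$N^{2/3}\big(N^{2/p-1}G_p-E_p\big)\Rightarrow\mathrm{TW}_1 .$$
*(ii) If $p\le2$ and $(2-p)\log N\to a\in[0,\infty)$, then, in probability,*
$$N^{1/p-1/2}G_p\to\begin{cases}2e^{-a/4},&a\le2\log2,\\ (1-e^{-a/2})^{-1/2},&a\ge2\log2.\end{cases}$$

**Remark 2.7.** For fixed $p\in(1,2)$, the limit of $N^{1/p-1/2}G_p$ was computed in [CS]. As observed there, it jumps at $p=2$: in our normalization it tends to $1$ as $p\uparrow2$, whereas $G_2\to2$. Part (ii) gives the profile joining these two values.

**Remark 2.8.** The proofs use orthogonal invariance, and we make no claim for other Wigner matrices. We also do not claim that the range in Theorem 2.6(i) is optimal.

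## 3. Preliminaries

### 3.1. Notation

The letters $C,c$ denote positive constants, and $N$ is always large. The symbols $O_P$ and $o_P$ have their usual meaning. We write $g$ for a centered Gaussian vector in $\mathbb R^N$ with covariance $I/N$, and $\overline{\operatorname{tr}}=N^{-1}\operatorname{tr}$.

### 3.2. Concentration

Let $f$ be $K$-Lipschitz on $\mathbb R^N$ with the law of $g$, on $S$, or on $SO(N)$ with Haar measure and the Hilbert–Schmidt distance. Then [Me, Ve]
$$\mathbb P(|f-\mathbb Ef|>t)\le2e^{-cNt^2/K^2}. \tag{3.1}$$
We also use the inequalities of Slepian and Dudley. Finally, an $n\times k$ standard Gaussian matrix has smallest singular value at least $\sqrt n-\sqrt k-t$ with probability at least $1-2e^{-t^2/2}$; see [Ve].

### 3.3. Eigenvalue estimates

By Ledoux and Rider [LR], for all $t>0$,
$$\mathbb P(|\lambda_1-2|>tN^{-2/3})\le Ce^{-ct^{3/2}}. \tag{3.2}$$
Let $n(t)$ be $N$ times the mass that the semicircle law on $[-2,2]$ gives to $(t,\infty)$. Define $\gamma_j$ by $n(\gamma_j)=j-\frac12$. The next lemma is derived from known counting estimates in the Appendix.

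**Lemma 3.1.** *The variable $R=\max_j|\lambda_j-\gamma_j|$ satisfies $\mathbb P(R>tN^{-2/3})\le Ce^{-ct^{9/10}}$ for all $t>0$.*

We need the following case of [LS, Theorem 2.8], in which the limiting measure of the deformation is $\delta_0$.

**Theorem 3.2** ([LS]). *Let $V=V_N$ be deterministic diagonal matrices with $\|V\|\le N^{-1/6}$. Let $\zeta$ be the largest solution of $\overline{\operatorname{tr}}(\zeta-V)^{-2}=1$, and let $E_+=\zeta+\overline{\operatorname{tr}}(\zeta-V)^{-1}$. Then $N^{2/3}(\lambda_{\max}(W+V)-E_+)\Rightarrow\mathrm{TW}_1$.*

### 3.4. Two bounds on the quadratic form

**Lemma 3.3.** *(i) For bounded $T\subset\mathbb R^N$, we have $\mathbb E\sup_T\langle x,Wx\rangle\le2\,\mathbb E\sup_T|x|\langle g,x\rangle$.*

*(ii) Let $N^{-1/3}\le r<1$ and $b=\sqrt{1-r^2}$. There is a random $x^\circ\in S$ with $x^\circ_1=r(1-b^{2N})^{-1/2}$ such that $X_r=\langle x^\circ,Wx^\circ\rangle$ satisfies*
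$$\mathbb EX_r\ge2b-\frac4{Nr^2},\qquad \operatorname{Var}X_r\le \frac CN .$$
*Moreover, $X_r$ is a sum of two independent variables, one of which is Gaussian with variance at least $cr^2/N$.*

*Proof.* (i) Let $z$ be an independent standard Gaussian. The field $\langle x,Wx\rangle+\sqrt{2/N}\,|x|^2z$ has covariance
$$\tfrac2N\big(\langle x,y\rangle^2+|x|^2|y|^2\big)\ge\tfrac4N|x||y|\langle x,y\rangle,$$
with equality for $x=y$. Apply Slepian's inequality, and remove $z$ by Jensen's inequality.

(ii) There is an orthogonal $U$ fixing $e_1$ such that $U^TWU$ is tridiagonal with independent entries [DE]. The diagonal entries are $\mathcal N(0,2/N)$ and the off-diagonal ones are $\chi_{N-j}/\sqrt N$. Let $x^\circ$ be the normalization of $U(r,rb,\dots,rb^{N-1})^T$. Since $\mathbb E\chi_{N-j}/\sqrt N\ge1-(j+1)/N$,
$$\mathbb EX_r\ge2\sum_{j\ge1}r^2b^{2j-1}\Big(1-\frac{j+1}N\Big)\ge2b-\frac4{Nr^2}.$$
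All entries have variance at most $2/N$, which gives the variance bound. The diagonal contributes a Gaussian of variance at least $\frac2N\sum_{j=0}^{N-1}r^4b^{4j}\ge cr^2/N$. ∎

## 4. Proof of the Main Results

### 4.1. Comparison of spectra and proof of Theorem 2.2

Fix an $L$-Lipschitz $F$. For $Q\succeq0$ and $\kappa\in[0,\infty)^N$, set
$$\mathcal M(Q)=\max_{x\in S}\{F(x)-\langle x,Qx\rangle\},\qquad \varphi(\kappa)=\mathbb E\,\mathcal M\big(O\operatorname{diag}(\kappa)O^T\big),$$
where $O$ is Haar distributed on $SO(N)$. The function $\varphi$ is convex, symmetric and nonincreasing in each coordinate. If $Q$ is singular, then $\mathcal M(Q)\in[\min F,\max F]$, an interval of length at most $2L$.

Let $\kappa_j^\circ=\gamma_1-\gamma_j$. Fix $C_0\ge1$ such that $\gamma_j-\gamma_{j+1}\le C_0N^{-2/3}$ for all $j$ and $N$.

**Proposition 4.1** (Comparison of spectra). *Let $\Delta\ge C_0N^{-2/3}$. If $\kappa\in[0,\infty)^N$ satisfies $\kappa_1=0$ and $\|\kappa-\kappa^\circ\|_\infty\le\Delta$, then*
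$$|\varphi(\kappa)-\varphi(\kappa^\circ)|\le CL\Delta^{3/4}.$$

The proof is in Section 5.

*Proof of Theorem 2.2.* Write $W=O\operatorname{diag}(\lambda)O^T$, with $O$ Haar and independent of $\lambda$. Let $\kappa_j=\lambda_1-\lambda_j$. Then
$$D_F=\max_{z\in S}\Big\{F(Oz)-\sum_j\kappa_jz_j^2\Big\}.$$
This is an $L$-Lipschitz function of $O$ with conditional mean $\varphi(\kappa)$. By (3.1), $D_F-\varphi(\kappa)$ has Gaussian tails on the scale $L/\sqrt N$. Proposition 4.1 with $\Delta=2R+C_0N^{-2/3}$ gives
$$|\varphi(\kappa)-\varphi(\kappa^\circ)|\le C\frac L{\sqrt N}\big(1+N^{2/3}R\big)^{3/4}.$$
Together with Lemma 3.1, this yields
$$\mathbb P\big(|D_F-\varphi(\kappa^\circ)|>tL/\sqrt N\big)\le Ce^{-ct^{6/5}}. \tag{4.1}$$
Hence $|\mathbb ED_F-\varphi(\kappa^\circ)|\le CL/\sqrt N$, and (2.1) follows. The other claims follow from (3.2) and (1.1). ∎

### 4.2. Proofs of Corollary 2.3 and Proposition 2.4

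*Proof of Corollary 2.3.* (i) Put $d=\varrho(T)+N^{-1/3}$ and $F=-10\,d\operatorname{dist}(\cdot,T)$. With probability tending to one, $\lambda_1-\lambda_N\le5$ and the top eigenvector $Oe_1$ lies within distance $d$ of $T$.

On this event let $q(x)=\langle x,(\lambda_1-W)x\rangle$ and $q_T=\min_Tq$. The function $\sqrt q$ is $\sqrt5$-Lipschitz, so $q_T\le5d^2$. For every $x\in S$,
$$q(x)\ge q_T-2\sqrt{5q_T}\operatorname{dist}(x,T)\ge q_T+F(x).$$
Since $F$ vanishes on $T$, we get $M_F=\lambda_1-q_T=M(T)$, and Theorem 2.2 applies. The last assertion holds because (3.1) implies $\varrho(T)^2\le CN^{-1}\log(2/\sigma(T))$.

(ii) The field $H$ is a finite sum of forms given by Gaussian tensors. By a net argument their injective norms are $O_P(1)$, and hence so is the Lipschitz constant of $H$. Apply (4.1) conditionally on $H$, with $F=\varepsilon H$. The centering $\varphi(\kappa^\circ)$ is a Lipschitz function of the standard Gaussian coefficients of $H$, with constant $|\varepsilon|\sqrt{\xi(1)/N}$. It therefore equals its mean up to $o_P(N^{-2/3})$. ∎

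*Proof of Proposition 2.4.* The identity $M(T)=M_F$ was just shown. Write $g=(g_1,g')$ and $b=\sqrt{1-r^2}$. Since $\sqrt{1-t^2}\le b-r(t-r)$ for $t\in[r,1]$,
$$\sup_T\langle g,x\rangle\le rg_1+b|g'|+(g_1-r|g'|)_+ .$$
Lemma 3.3(i) gives $\mathbb EM(T)\le2b+Ce^{-cNr^2}$. On the other hand $M(T)\ge X_r$, so
$$\mathbb E|M(T)-X_r|\le C/(Nr^2)=o(N^{-2/3}).$$
The claim follows because $X_r$ has an independent Gaussian summand of standard deviation at least $cr/\sqrt N\gg N^{-2/3}$. ∎

### 4.3. The moving edge and proof of Theorem 2.5

Let $F$ be smooth with $|\nabla F|,\|\nabla^2F\|\le L\le3N^{-1/6}$. We compare (1.2) with the linear model
$$H_g(x)=2\langle g,x\rangle+F(x).$$
Let $x_F(g)$ be a measurable choice of its maximizer on $S$.

For $x,x'\in S$ we have $\langle x,x'-x\rangle=-|x-x'|^2/2$. Taylor's formula for $F$ then gives
$$H_g(x')\le H_g(x)+\langle\nabla H_g(x),x'-x\rangle-\tfrac14|x-x'|^2\qquad\text{if }\langle g,x\rangle\ge\tfrac12. \tag{4.2}$$
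If $|g|\ge3/4$, every maximizer has $\langle g,x\rangle\ge1/2$, so the maximizer is unique. Adding (4.2) at the maximizers for two such vectors gives
$$|x_F(g)-x_F(\tilde g)|\le4|g-\tilde g|\qquad(|g|,|\tilde g|\ge3/4). \tag{4.3}$$

**Proposition 4.2** (Comparison of maximizers). *Let $F$ be as in Theorem 2.5, and let $\mathcal L_F$ be the set of local maxima of $\langle x,Wx\rangle+F(x)$ on $S$. For every bounded measurable $\psi\ge0$,*
$$\mathbb E\sum_{x\in\mathcal L_F}\psi(x)\le C\,\mathbb E\,\psi(x_F(g))+Ce^{-N^{2/3}}\sup\psi .$$

The proof is in Section 6.

*Proof of Theorem 2.5.* For $t\in[0,1]$ define
$$e_t=\mathbb E\max_{x\in S}\{2\langle g,x\rangle+tF(x)\}-2\mathbb E|g|,\qquad v_t=\mathbb E\,F(x_{tF}(g)).$$
Each of the maxima in $e_t$ and $M_{tF}$ is convex and Lipschitz in $t$. Wherever its derivative exists, it equals the value of $F$ at any maximizer. Thus $e_1=\int_0^1v_t\,dt$, and
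$$|M_F-\lambda_1-e_1|\le\int_0^1\sum_{x\in\mathcal L_{tF}}|F(x)-v_t|\,dt .$$

By (4.3), the map $g\mapsto F(x_{tF}(g))$ is $CL$-Lipschitz outside a set of probability at most $e^{-cN}$. Its oscillation is at most $\pi L$. Extending it to a Lipschitz function on $\mathbb R^N$ and using (3.1), we get $\mathbb E|F(x_{tF}(g))-v_t|\le CL/\sqrt N$. Proposition 4.2, applied to $tF$ with $\psi=|F-v_t|$, now gives
$$\mathbb E|M_F-\lambda_1-e_1|\le CL/\sqrt N.$$

Finally, $e_1=\mathbb E\max_x\{F(x)-|g|\,|x-y|^2\}$ with $y=g/|g|$. For $\rho\ge1/2$, every maximizer of $F(x)-\rho|x-y|^2$ has $|x-y|\le CL$. Hence
$$|e_1-e(F)|\le CL^2\,\mathbb E\big||g|-1\big|+CLe^{-cN}\le CL/\sqrt N. \qquad∎$$

## 5. Proof of Proposition 4.1

### 5.1. Removing the constraint

We first replace the spherical constraint by an exact penalty. Define the $6L$-Lipschitz function
$$\widetilde F(x)=\max_{x'\in S}\{F(x')-6L|x-x'|\},\qquad x\in\mathbb R^N .$$

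**Lemma 5.1.** *If $Q\succeq0$ is singular, then $\sup_{x\in\mathbb R^N}\{\widetilde F(x)-\langle x,Qx\rangle\}=\mathcal M(Q)$.*

*Proof.* Since $\widetilde F=F$ on $S$, only the upper bound needs proof. Write $x=r\hat x$ with $r\ge0$ and $\hat x\in S$. For $x'\in S$ we have $|x-x'|\ge|1-r|$ and $|\hat x-x'|\le2|x-x'|$. Hence $\widetilde F(x)\le F(\hat x)-4L|1-r|$.

Let $d=(F(\hat x)-\mathcal M(Q))_+$. Then $\langle\hat x,Q\hat x\rangle\ge d$, and $d\le2L$ because $Q$ is singular. Therefore
$$\widetilde F(x)-\langle x,Qx\rangle-\mathcal M(Q)\le d(1-r^2)-4L|1-r|\le0. \qquad∎$$

### 5.2. Closing the top gaps

**Lemma 5.2.** *Let $0<b_1\le\dots\le b_N\le6$, with $b_j\ge1$ for $j\ge N/2$. For $1\le k\le N$,*
$$\varphi(0,\dots,0,b_{k+1},\dots,b_N)\le\varphi(0,b_1,\dots,b_{N-1})+CL\sqrt{k/N}.$$

*Proof.* Both values of $\varphi$ lie in $[\min F,\max F]$, so we may assume $k\le N/8$.

*Step 1.* Let $B=O\operatorname{diag}(b)O^T$ with $O$ Haar. For a subspace $Y\neq\{0\}$ define the Schur complement $B_Y$ by
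$$\langle x,B_Yx\rangle=\min_{y\in Y}\langle x-y,B(x-y)\rangle .$$
It has kernel $Y$ and satisfies $0\preceq B_Y\preceq B$. The difference $B-B_Y$ has rank $\dim Y$.

Let $\Gamma$ be an $N\times k$ matrix with i.i.d. $\mathcal N(0,1/N)$ entries, independent of $B$. Let $Y$ be its range, and let $Y_1$ be the line spanned by $\Gamma e_1$. The laws of $B_Y$ and $B_{Y_1}$ are orthogonally invariant.

In increasing order, the eigenvalues of $B_Y$ are at most $(0,\dots,0,b_{k+1},\dots,b_N)$. By interlacing, those of $B_{Y_1}$ are at least $(0,b_1,\dots,b_{N-1})$. Since $\varphi$ is nonincreasing, it suffices to prove
$$\mathbb E\,\mathcal M(B_Y)\le\mathbb E\,\mathcal M(B_{Y_1})+CL\sqrt{k/N}. \tag{5.1}$$
We do this for each fixed $B$.

*Step 2.* Define
$$\Psi(y)=\sup_{w\in\mathbb R^N}\{\widetilde F(y+w)-\langle w,Bw\rangle\},\qquad\Theta(y)=\max_{0\le a\le10}\Psi(ay).$$
The function $\Theta$ is $60L$-Lipschitz and does not depend on $\Gamma$. By Lemma 5.1, $\mathcal M(B_{Y_1})=\sup_{y\in Y_1}\Psi(y)$. In particular,
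$$\Theta(\Gamma e_1)\le\mathcal M(B_{Y_1}). \tag{5.2}$$

At least $N/2$ eigenvalues of $B$ are at least $1$. By the singular value bound in Section 3.2, the event
$$\Omega=\{|B^{1/2}\Gamma v|\ge|v|/4\ \text{ for all }v\in\mathbb R^k\}$$
has probability at least $1-2e^{-N/200}$.

Let $x\in S$ attain $\mathcal M(B_Y)$, and let $y=\Gamma v$ attain the minimum defining $\langle x,B_Yx\rangle$. Then $\mathcal M(B_Y)\le\Psi(y)$. Since $y$ is the $B$-orthogonal projection of $x$ onto $Y$, we have $|B^{1/2}y|\le|B^{1/2}x|\le\sqrt6$. So $|v|\le10$ on $\Omega$.

Off $\Omega$ we use $\Theta\ge\widetilde F(0)=\max F-6L$. In both cases,
$$\mathcal M(B_Y)\le\sup_{|v|=1}\Theta(\Gamma v)+6L\,\mathbf 1_{\Omega^c}. \tag{5.3}$$

*Step 3.* We use the argument of [Sc]. For unit vectors $v,v'\in\mathbb R^k$, the Gaussian vectors $\Gamma(v+v')/2$ and $\Gamma(v-v')/2$ are independent. Given the first, $\Theta(\Gamma v)-\Theta(\Gamma v')$ is an odd, $120L$-Lipschitz function of the second. By (3.1), this increment is centered and subgaussian on the scale $CL|v-v'|/\sqrt N$. Dudley's inequality on the unit sphere of $\mathbb R^k$ gives
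$$\mathbb E\sup_{|v|=1}\Theta(\Gamma v)\le\mathbb E\,\Theta(\Gamma e_1)+CL\sqrt{k/N}.$$
With (5.2) and (5.3), this proves (5.1). ∎

### 5.3. Averaging over the number of gaps

*Proof of Proposition 4.1.* For $\Delta>1$ the trivial bound $2L$ suffices. Otherwise put $b_j=\kappa_j^\circ+2\Delta$. These numbers satisfy the assumptions of Lemma 5.2. Let $\varphi_0=\varphi(0,b_1,\dots,b_{N-1})$.

For $j\ge2$ we have $\kappa_j\le\kappa^\circ_j+\Delta\le b_{j-1}$. Since also $\kappa_1=0$, we get $\varphi(\kappa)\ge\varphi_0$.

For the upper bound, let $U$ be uniform on $(0,1)$. Then
$$\kappa_j\ge(b_j-3\Delta)_+=\mathbb E\big[b_j\mathbf 1(b_j>3\Delta/U)\big].$$
The number $k(U)$ of indices with $b_j\le3\Delta/U$ is at least one, because $b_1=2\Delta$. By the square root decay of the semicircle density, $k(U)\le CN(\Delta/U)^{3/2}$. Monotonicity, Jensen's inequality and Lemma 5.2 give
$$\varphi(\kappa)\le\mathbb E\,\varphi(0,\dots,0,b_{k(U)+1},\dots,b_N)\le\varphi_0+CL\Delta^{3/4}\,\mathbb E\,U^{-3/4}.$$
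The last expectation equals $4$. Both bounds also hold for $\kappa^\circ$, and the proposition follows. ∎

## 6. Proof of Proposition 4.2

Let $A(x)=\frac12\nabla^2F(x)$, viewed as a symmetric matrix of size $N-1$. For a symmetric matrix $A$ with $\|A\|\le1/4$, set
$$h_A(w)=\operatorname{tr}\log(w-A)-\tfrac N2(w^2-1),\qquad h(A)=\max_{3/4\le w\le5/4}h_A(w).$$

### 6.1. The maximizer of the linear model

**Lemma 6.1.** *If $F$ is as in Section 4.3 and $\psi\ge0$ is measurable, then*
$$\mathbb E\,\psi(x_F(g))\ge c\int\psi(x)\,e^{-N|\nabla F(x)|^2/8+h(A(x))}\,d\sigma(x).$$

*Proof.* Consider the map $(x,\eta)\mapsto g=\eta x-\frac12\nabla F(x)$ on $S\times(\frac12,\infty)$. It satisfies $\nabla H_g(x)=0$ and $\langle g,x\rangle=\eta$. By (4.2), $x=x_F(g)$, so the map is injective. Its Jacobian is $\det(\eta-A(x))$, and $|g|^2=\eta^2+|\nabla F|^2/4$. Changing variables,
$$\mathbb E\,\psi(x_F(g))\ge\frac{2(N/2e)^{N/2}}{\Gamma(N/2)}\int\psi\,e^{-N|\nabla F|^2/8}\int_{1/2}^\infty e^{h_{A(x)}(\eta)}\,d\eta\,d\sigma(x).$$
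The prefactor is of order $\sqrt N$. Restrict $\eta$ to the interval of radius $N^{-1/2}$ centered at a point attaining $h(A(x))$. There $|h_A''|\le CN$, so by Jensen's inequality the inner integral is at least $cN^{-1/2}e^{h(A(x))}$. ∎

### 6.2. Local maxima of the quadratic model

Fix $x\in S$, and let $P$ be the projection onto $x^\perp$. The following are independent:

- the value $u=\langle x,Wx\rangle$, of variance $2/N$;
- the vector $PWx$, of covariance $P/N$;
- the compression $W'$ of $W$ to $x^\perp$.

At $x$, the objective has gradient $2PWx+\nabla F$ and Hessian $-2(u-A(x)-W')$. Write $\det_+X=\det X\cdot\mathbf 1(X\succ0)$ and $Z(u,A)=\mathbb E\det_+(u-A-W')$.

The gradient is a smooth Gaussian field with nondegenerate one-point law. Hence its zeros are almost surely nondegenerate, and the Kac–Rice formula applies [AW, Chapter 6]. For measurable $\chi\ge0$ it reads
$$\mathbb E\sum_{x\in\mathcal L_F}\chi(x,\langle x,Wx\rangle)=2c_N\iint\chi(x,u)\,e^{-N|\nabla F|^2/8-Nu^2/4}Z(u,A(x))\,du\,d\sigma(x). \tag{6.1}$$
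This holds for every smooth $F$, with $c_N$ independent of $F$. Define
$$J(A)=c_N\int e^{-Nu^2/4}Z(u,A)\,du .$$

Take $F(x)=v(x):=\langle x,Vx\rangle$ with $V$ symmetric. The only local maxima are then the two top unit eigenvectors of $W+V$. Moreover $|\nabla F|^2=4(|Vx|^2-v^2)$ and $A(x)=V_x-v$, where $V_x$ is the compression of $V$ to $x^\perp$. By (6.1), $\lambda_{\max}(W+V)$ has density
$$f_V(\lambda)=c_N\int\exp\Big(-\frac N2\big(|Vx|^2-v^2\big)-\frac N4(\lambda-v)^2\Big)Z(\lambda,V_x)\,d\sigma(x). \tag{6.2}$$

**Lemma 6.2.** *(i) For every symmetric $A$, we have $J(A)\le e^{2|\operatorname{tr}A|}$.*

*(ii) Fix $K>0$. If $\|A\|\le N^{-1/6}$, $|\operatorname{tr}A|\le KN^{2/3}$ and $N$ is large, then $J(A)\le C_Ke^{h(A)}$.*

*Proof of (i).* The function $\det_+$ is log-concave, so $J$ is log-concave by Prékopa's theorem [Pr]. It is also orthogonally invariant. Hence $J(A)\le J(\bar aI)$, where $\bar a=\operatorname{tr}A/(N-1)$.

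By (6.2) with $V=0$, we have $J(aI)=\mathbb Ee^{-Na\lambda_1/2-Na^2/4}$. The concave function $\log J(aI)$ lies below its tangent at $a=0$. Since $0\le\mathbb E\lambda_1\le2$, we obtain $\log J(A)\le N|\bar a|\le2|\operatorname{tr}A|$.

*Proof of (ii).* Constants may now depend on $K$. Take $A$ diagonal, and form the $N\times N$ matrix $V$ by repeating its smallest entry. By interlacing, the ordered eigenvalues of $V_x$ are at most those of $A$. Hence
$$Z(\lambda,V_x)\ge Z(\lambda,A)\qquad\text{for all }x,\lambda. \tag{6.3}$$

Let $\zeta$ be as in Theorem 3.2. Put $m=\overline{\operatorname{tr}}(\zeta-V)^{-1}$ and $s=\zeta-m$, so that $E_+=\zeta+m$. Both $\overline{\operatorname{tr}}V$ and $\overline{\operatorname{tr}}V^2$ are $O(N^{-1/3})$. Expanding in $V$ shows that $\zeta-1$, $m-1$ and $s$ are $O(N^{-1/3})$.

*Step 1: exponential moments.* The function $v$ is $2N^{-1/6}$-Lipschitz. By Theorem 2.2 and (3.2), the variable $N^{2/3}(\lambda_{\max}(W+V)-2-\mathbb ED_v)$ has tails at most $Ce^{-ct^{6/5}}$. Theorem 3.2 applies along every sequence of such matrices $V$. Consequently $|2+\mathbb ED_v-E_+|\le CN^{-2/3}$, uniformly in $V$. Therefore
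$$\mathbb E\,e^{\theta\lambda_{\max}(W+V)}\le Ce^{\theta E_+}\qquad\text{for }\theta=O(N^{2/3}). \tag{6.4}$$

*Step 2: a trial measure.* Let $X=(\zeta-V)^{-1}g$, and let $\nu$ be the law of $x=X/|X|$. The equation for $\zeta$ says that $\mathbb E|X|^2=1$. Relative entropy decreases under the projection to the sphere, so
$$\mathrm{KL}(\nu\,|\,\sigma)\le\mathrm{KL}(X\,|\,g)=\operatorname{tr}\log(\zeta-V).$$

The vector $x$ is a $C$-Lipschitz image of $g/|g|$. Thus, for $\|B\|\le1$, both $\langle x,Bx\rangle$ and $|X|^2$ have variance $O(1/N)$. It follows that
$$\mathbb E\langle X,BX\rangle-\mathbb E_\nu\langle x,Bx\rangle=\operatorname{Cov}\big(\langle x,Bx\rangle,|X|^2\big)=O(1/N).$$
Taking $B=V$ and $B=V^2$ gives
$$s':=\mathbb E_\nu v=s+O(1/N),\qquad\mathbb E_\nu|Vx|^2=\zeta^2-2\zeta m+1+O(1/N).$$

Insert (6.3) into (6.2). Then use $\log\int e^\Phi d\sigma\ge\mathbb E_\nu\Phi-\mathrm{KL}(\nu|\sigma)$ and $\mathbb E_\nu v^2\ge s'^2$. The result is
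$$c_Ne^{-N\lambda^2/4}Z(\lambda,A)\le f_V(\lambda)\exp\Big(\operatorname{tr}\log(\zeta-V)+\frac N2\mathbb E_\nu|Vx|^2-\frac N4s'^2-\frac N2s'\lambda\Big).$$
Integrating in $\lambda$ and applying (6.4) with $\theta=-Ns'/2$, we find
$$\begin{aligned}\log J(A)&\le\operatorname{tr}\log(\zeta-V)+\frac N2(\zeta^2-2\zeta m+1)-\frac N4s^2-\frac N2s(\zeta+m)+C\\&=h_V(\zeta)+\frac N4s^2+C.\end{aligned}$$

*Step 3: cancellation.* The term $Ns^2/4$ can be of order $N^{1/3}$. However, $h_V'(\zeta)=-Ns$, and the equation for $\zeta$ gives exactly $h_V''(\zeta)=-2N$. Since $h_V'''=O(N)$ near $1$,
$$h_V(\zeta-s/2)=h_V(\zeta)+\frac N4s^2+O(N|s|^3).$$
The error is $O(1)$. Finally, $h_V=h_A+O(1)$ on $[3/4,5/4]$. Hence $\log J(A)\le h(A)+C$. ∎

### 6.3. Conclusion

*Proof of Proposition 4.2.* Apply Lemma 6.1 to $\pm3F$ with $\psi=1$. We have $h(\pm3A)\ge h_{\pm3A}(1)\ge\mp3\operatorname{tr}A-CNL^2$. Thus, for a universal $C_1$,
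$$\int e^{3|\operatorname{tr}A(x)|}\,d\sigma(x)\le Ce^{C_1N^{2/3}}.$$
Let $K=C_1+1$ and $S_0=\{x:|\operatorname{tr}A(x)|\le KN^{2/3}\}$. By (6.1),
$$\mathbb E\sum_{x\in\mathcal L_F}\psi(x)=2\int\psi\,e^{-N|\nabla F|^2/8}J(A(x))\,d\sigma(x).$$
By Lemmas 6.2(ii) and 6.1, the integral over $S_0$ is at most $C\,\mathbb E\psi(x_F(g))$. Outside $S_0$, Lemma 6.2(i) gives $J(A)\le e^{3|\operatorname{tr}A|-KN^{2/3}}$. That part of the integral is therefore at most $Ce^{-N^{2/3}}\sup\psi$. ∎

## 7. Proof of Theorem 2.6

### 7.1. The Tracy–Widom regime

Let $\varepsilon=p-2$ and $\ell=|\varepsilon|\log N=o(N^{-1/6})$. Then $\alpha=1-2\varepsilon$ and $E_p=2+O(|\varepsilon|)$. For $x\in S$ write $s_i=\sqrt Nx_i$, and set
$$P_\tau(x)=\Big(\frac1N\sum_i(s_i^2+\tau^2)^{p/2}\Big)^{2/p}.$$
Then $N^{2/p-1}G_p=\max_S\langle x,Wx\rangle/P_0(x)$. We take $\tau=N^{-10}$, so that $|P_\tau-P_0|\le C\tau$.

Let $f(s)=(s^2+\tau^2)^{p/2}-s^2$. For $|s|\le\sqrt N$ we have $(s^2+\tau^2)^{\varepsilon/2}=1+O(\ell)$. Hence $|f'(s)|\le C\ell|s|$ and $|f''(s)|\le C\ell$.

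On the sphere, $P_\tau^{p/2}=1+N^{-1}\sum_if(s_i)$. So $P_\tau=1+O(\ell+\tau)$, and its gradient and Hessian are $O(\ell)$. Theorem 2.5 therefore applies to $F=E_p(1-P_\tau)$. We claim that
$$e(F)=E_p-2+o(N^{-2/3}). \tag{7.1}$$
Given (7.1), Theorem 2.5 yields
$$\max_{x\in S}\{\langle x,Wx\rangle-E_pP_0(x)\}=\lambda_1-2+o_P(N^{-2/3}).$$
Since $P_0=1+o(1)$ uniformly, dividing the objective by $P_0$ changes its maximum by a factor $1+o(1)$. This proves part (i).

To prove (7.1), let $z$ be a standard Gaussian vector and $y=z/|z|$. Let $\hat x\in S$ be the normalization of $(\operatorname{sgn}(z_i)|z_i|^\alpha)_i$, and put $\hat s=\sqrt N\hat x$.

With probability tending to one, $N^{-2}\le|z_i|\le N$ for all $i$, and $|z|/\sqrt N\in[1/2,2]$. On this event there are scalars $c_1,c_2=1+O(\ell)$ such that, uniformly in $i$,
$$y_i=c_1\hat x_i\big(1+2\varepsilon\log|\hat s_i|+O(\ell^2)\big),\qquad\partial_iP_\tau(\hat x)=2c_2\hat x_i\big(1+\varepsilon\log|\hat s_i|+O(\ell^2+\tau)\big).$$
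In $2y_i-E_p\partial_iP_\tau(\hat x)$, the coefficient of $\varepsilon\hat x_i\log|\hat s_i|$ is $4c_1-2E_pc_2=O(\ell)$. Multiples of $\hat x$ do not contribute to the spherical gradient, so $|\nabla H_y(\hat x)|\le C(\ell^2+\tau)$.

Also $\langle y,\hat x\rangle\ge1/2$. By (4.2), $\hat x$ maximizes $H_y$ up to an error $O(\ell^4+\tau)$. Thus
$$\max_x\{F(x)-|x-y|^2\}=E_p-2+2\langle y,\hat x\rangle-E_pP_0(\hat x)+o_P(N^{-2/3}). \tag{7.2}$$

With $\hat\mu(r)=N^{-1}\sum_i|\sqrt Ny_i|^r$, we have
$$2\langle y,\hat x\rangle-E_pP_0(\hat x)=\frac{2\hat\mu(1+\alpha)}{\hat\mu(2\alpha)^{1/2}}-E_p\frac{\hat\mu(p\alpha)^{2/p}}{\hat\mu(2\alpha)}. \tag{7.3}$$
By the definition of $E_p$, the right side vanishes if $\hat\mu$ is replaced by $\mu$.

The three exponents are $2+O(|\varepsilon|)$. For such an exponent $r$, the variables $|z_i|^r-\mu(r)z_i^2$ are independent and centered, with variance $O(\varepsilon^2)$. Moreover $(|z|^2/N)^{1-r/2}=1+O_P(|\varepsilon|/\sqrt N)$. Hence $\hat\mu(r)=\mu(r)+O_P(|\varepsilon|/\sqrt N)$, and (7.3) is $o_P(N^{-2/3})$.

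Finally, the left side of (7.2) is $C\ell$-Lipschitz in $y$, as one sees by rotating $x$ together with $y$. By (3.1) it equals $e(F)+o_P(N^{-2/3})$. This proves (7.1). ∎

### 7.2. The logarithmic window

Let $\vartheta_N=N^{1/2-1/p}$, which tends to $\vartheta=e^{-a/4}$. We must show that $G_p\to G_*$, where
$$G_*=2\vartheta^2\quad\text{if }\vartheta^2\ge\tfrac12,\qquad G_*=\frac{\vartheta}{\sqrt{1-\vartheta^2}}\quad\text{if }\vartheta^2\le\tfrac12 .$$

*Lower bound.* Fix $r\in(0,1)$, and take $b$ and $x^\circ$ from Lemma 3.3(ii). Hölder's inequality on the last $N-1$ coordinates gives
$$\|x^\circ\|_p^p\le(x_1^\circ)^p+(b/\vartheta_N)^p\to1-b^2+b^2/\vartheta^2.$$
Therefore
$$G_p\ge\frac{2b}{1-b^2+b^2/\vartheta^2}-o_P(1).$$
The supremum of this fraction over $b\in(0,1)$ is $G_*$.

*Upper bound.* As in [CS], we separate large and small coordinates. Fix $K>1$, and let $q$ be the conjugate exponent of $p$, so that $q\le3$ for large $N$. For $\|x\|_p=1$, let $I=\{i:|x_i|>KN^{-1/p}\}$ and $\beta=\|x_{I^c}\|_p$. Then $|I|\le N/K$, and
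$$|x|^2\le1-\beta^p+K^{2-p}\vartheta_N^2\beta^p,\qquad\langle g,x\rangle\le\beta\|g\|_q+(N/K)^{1/q-1/4}\|g\|_4 .$$
We have $\mathbb E\|g\|_q\le\mu(q)^{1/q}\vartheta_N\to\vartheta$. The last term in the display has mean at most $CK^{-1/12}$. Apply Lemma 3.3(i), let $N\to\infty$, and then let $K\to\infty$. This gives
$$\limsup\mathbb EG_p\le2\vartheta\max_{0\le\beta\le1}\beta\sqrt{1-(1-\vartheta^2)\beta^2}=G_* .$$
Since $|x|\le1$ on the $\ell_p$ sphere, Gaussian concentration gives $\operatorname{Var}G_p\le C/N$. Part (ii) follows. ∎

## Appendix. Proof of Lemma 3.1

We follow the counting method used in [Da]. Let $\mathcal N(t)$ be the number of eigenvalues above $t\in[-2,2]$, and let $\hat n=\min(n,N-n)$.

For the GUE, $\mathcal N(t)$ is distributed as a sum of independent Bernoulli variables, and $|\mathbb E\mathcal N(t)-n(t)|\le C$ by [GT]. Its variance is at most $C\log(2+\hat n(t))$. This follows from the variance asymptotics of [Gu] along sequences with $\hat n(t)\to\infty$. For bounded $\hat n(t)$ it follows from the bound on the mean. Bernstein's inequality then gives
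$$\mathbb P(|\mathcal N(t)-n(t)|\ge u)\le C\exp\big(-cu/\log(2+\hat n(t))\big). \tag{A.1}$$

By [FR], the even-numbered points in the union of independent GOE spectra of sizes $N$ and $N+1$, with the same entry variances, form a GUE spectrum. By interlacing, the sum of two independent GOE counting functions of size $N$ is thus twice a GUE counting function, up to $O(1)$. The square of a one-sided GOE tail is therefore bounded by a GUE tail, and (A.1) also holds for the GOE.

Let $\hat\jmath=\min(j,N+1-j)$, and let $\tilde\lambda_j$ be the point of $[-2,2]$ nearest to $\lambda_j$. Applying (A.1) at the points where $n(t)=j-\frac12\pm u$, when they exist, gives
$$\mathbb P\big(|n(\tilde\lambda_j)-n(\gamma_j)|>u\big)\le C\exp\big(-cu/\log(2+\hat\jmath+u)\big).$$
The semicircle density is concave on its support, so
$$|n(\tilde\lambda_j)-n(\gamma_j)|\ge cN^{2/3}\hat\jmath^{1/3}|\tilde\lambda_j-\gamma_j|.$$
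Hence, for $t\ge1$,
$$\mathbb P\big(\max_j|\tilde\lambda_j-\gamma_j|>tN^{-2/3}\big)\le C\sum_{j\ge1}e^{-c(tj^{1/3})^{9/10}}\le Ce^{-ct^{9/10}}.$$
Finally, $|\lambda_j-\tilde\lambda_j|\le(\|W\|-2)_+$, which is controlled by (3.2) applied to $W$ and $-W$. ∎
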